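\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}
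\newcommand{\bg}{\mathbf{g}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\fnorm}[1]{\lVert#1\rVert_F}
\newcommand{\opnorm}[1]{\lVert#1\rVert_{op}}
\newcommand{\nnorm}[1]{\lVert#1\rVert_N}
\newcommand{\supnorm}[1]{\lVert#1\rVert_{\max}}
\newcommand{\ltwo}[1]{\lVert#1\rVert_2}
\newcommand{\rownorm}[1]{\lVert#1\rVert_{2,\infty}}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\rstat}{\rho_{\mathrm{stat}}}
\newcommand{\rcomp}{\rho_{\mathrm{comp}}}

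\begin{document}

\title{The Price of Infinite Variance:\\ Statistical and Computational Limits of\\ Robust Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the completion of a $d\times d$ matrix of rank $r$ and incoherence $\mu$ from $N$ random entries, when the noise is heteroscedastic and has only a bounded moment of order $\alpha\le 2$. We determine the minimax error up to logarithmic factors, for symmetric noise and for mean-zero noise, as soon as $N$ exceeds $\mu rd$ by a logarithmic factor. Nothing is assumed about the singular values. We then construct a polynomial-time estimator that truncates the residuals at many levels at once. With finite variance it attains the Gaussian rate. With $\alpha<2$ its error contains an additional term, equal to the Gaussian rate times $(\mu^2r^2d/N)^{1/\alpha-1/2}$. For $\mu r\le\sqrt d$ we prove that every estimator of polylogarithmic degree incurs the same term. In this sense two moments mark a computational phase transition. Below two moments, the minimax rate calls for about $\mu^2r^2d$ observations under symmetric noise and $\mu r^{3/2}d$ under mean-zero noise, although about $\mu rd$ suffice with unlimited computation. As a byproduct, we obtain a sup-norm entropy bound for differences of incoherent matrices.
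\end{abstract}

\textbf{Keywords:} Robust Statistics, Shrinkage, Infinite Variance, Matrix Completion, Minimax Rate, Statistical--Computational Gap.

\section{Introduction}

Most of the theory of low-rank recovery is written for light-tailed noise, while ratings, returns and measurement errors often have polynomial tails. \cite{FWZ16} showed that a simple device goes a long way toward closing this mismatch: truncate the data at a suitable level and then run penalized least squares. Under $2+\delta$ moments, this reproduces the rates known for light tails in several trace regression models, including matrix completion. Their work raises a basic question. How heavy can the tails be before something is lost, and is the loss then one of information or one of computation?

A substantial literature treats matrix completion with heavy tails. See, for example, \cite{Min18}, \cite{EvdG18} and \cite{LW24}, and \cite{dOrsi21} for a fully observed matrix. As in \cite{FWZ16}, the error bounds contain a term proportional to the largest entry of the unknown matrix. Such a term cannot be avoided when the matrix is only assumed to have bounded entries, as in the framework of \cite{NW12}. It does not vanish with the noise, and for a strong signal it hides the effect of the tails.

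Under incoherence one can ask for more. Without noise, a $d\times d$ matrix of rank $r$ and incoherence $\mu$ is recovered exactly from $\mu rd$ entries up to logarithmic factors \citep{CR09,CT10,Gro11,Che15}, and the optimal order $\mu rd\log d$ was recently reached by \cite{Har26} and \cite{Yan26}. \cite{CP10} proved stability with a polynomial loss in $d$, and \cite{Kel23} with a polynomial loss in $r$. For sub-Gaussian noise, \cite{CCFMY20} obtained an error proportional to the noise level from about $\kappa^4\mu^2r^2d$ entries, where $\kappa$ is the condition number. The work closest to ours is \cite{WF22}, which obtains such an error under finite variance from about $\kappa^6\mu^2r^4d$ entries, provided that the smallest singular value is well above the noise. We know of no corresponding theory for infinite variance.

In this paper we treat all moment orders $\alpha\le2$ and all sample sizes $N\ge C\mu rd\log^5d$. Let $\sigma^\alpha$ bound the $\alpha$th moment of the noise, let $m=N/d$ be the average number of observations per row, and put $\gamma=1/\alpha-1/2$. Under Gaussian noise, the optimal root mean squared error per entry is $\sigma\sqrt{r/m}$. Up to logarithmic factors, heavy tails multiply it by the following amounts.
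\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & all estimators & efficient estimators\\ \hline
symmetric noise, $0<\alpha\le2$ & $1$ & $(1+\mu^2r^2/m)^{\gamma}$\\
mean-zero noise, $1<\alpha\le2$ & $(m/r)^{\gamma}$ & $(m/r+\mu^2r^2/m)^{\gamma}$
\end{tabular}
\end{center}
The first column is the minimax rate. The second is attained in polynomial time, and for $\mu r\le\sqrt d$ no estimator of polylogarithmic degree improves on it. A lower bound of this kind is the customary evidence for computational hardness \citep{SW22,Wei25}. It is not a proof that every polynomial-time algorithm fails. The size of the signal and its condition number do not enter any of the four rates.

The two columns agree when $\alpha=2$. For every $\alpha<2$ they differ by a factor of about $(\mu r)^\gamma$ at the smallest sample sizes. That the \emph{statistical} rate for a mean deteriorates below two moments is well known \citep{DLLO16,SZF20}, and the factor $(m/r)^\gamma$ is the form it takes here. The factor $(\mu^2r^2/m)^\gamma$ is a different effect. It is present for symmetric, identically distributed noise, where no information is lost. It also appears at constant confidence, unlike the gap at exponentially high confidence suggested by \cite{CHKRT20}. Its closest precedent is the observation of \cite{Che15} that exact sparse plus low-rank decomposition contains the planted clique problem once $\mu r$ exceeds $\sqrt d$.

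All upper bounds rest on one structural fact. The difference of two incoherent matrices need not be incoherent, but it is a sum of $O(\log d)$ pieces, and the larger the entries of a piece, the smaller its complexity. A piece with large entries needs a high truncation level, and it can afford one. We therefore give each piece its own truncation level inside the robust quadratic loss of \cite{FWZ16}. The same decomposition yields an entropy bound, from which the minimax rate follows by pairwise testing.

Section 2 describes the model and the multiscale loss. Section 3 starts with a deterministic error bound and then derives the polynomial-time rate and the minimax rate. Section 4 gives the computational lower bound. The proofs are in Appendix A.

\section{Models and methodology}

\subsection{Notation}

Vectors and matrices are in boldface. We write $\opnorm{\bA}$, $\nnorm{\bA}$, $\fnorm{\bA}$ and $\supnorm{\bA}$ for the operator, nuclear, Frobenius and entrywise maximum norms, and $\rownorm{\bA}$ for the largest Euclidean norm of a row. The inner product is $\inn{\bA,\bB}=\tr(\bA^T\bB)$, and $\be_j$ is the $j$th coordinate vector. The \emph{column projector} and \emph{row projector} of a matrix are the orthogonal projectors onto its column and row spaces, and $\bP^\perp=\bI-\bP$. Truncation at level $\tau$ is $\psi_\tau(x)=\sgn(x)(|x|\wedge\tau)$.

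We fix a number $B\ge1$, which sets the confidence level. The letters $c,C,C_1,\dots$ denote positive constants that depend at most on $\alpha$ and $B$. The values of $c$ and $C$ may change from line to line.

\subsection{Matrix Completion with Heavy-Tailed Noise}

We observe $N$ independent and identically distributed pairs $(\bX_i,Y_i)$ with
\begin{equation}\label{eq:model}
Y_i=\inn{\bX_i,\bTheta^*}+\epsilon_i,\qquad \bX_i\ \text{uniform on }\{\be_j\be_k^T\}_{1\le j,k\le d}.
\end{equation}
Let $d\ge2$, $r\ge1$, $\mu\ge1$ and $\mu r\le d$. The matrix $\bTheta^*$ belongs to the set $\cM$ of $d\times d$ matrices of rank at most $r$ whose column and row projectors have all diagonal entries at most $\mu r/d$. This is the standard incoherence condition. We also use the larger set $\cM_+$, defined in the same way with rank at most $2r$ and diagonal entries at most
\[
\theta:=2\mu r/d .
\]

The law of $\epsilon_i$ may depend on $\bX_i$ in any way, subject to $\E(|\epsilon_i|^\alpha\mid\bX_i)\le\sigma^\alpha$ for some $\sigma>0$, and to one of two conditions.
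\begin{itemize}
\item[(S)] {\bf Symmetric noise}: $0<\alpha\le2$, and $\epsilon_i$ is symmetric about zero given $\bX_i$.
\item[(M)] {\bf Mean-zero noise}: $1<\alpha\le2$, and $\E(\epsilon_i\mid\bX_i)=0$.
\end{itemize}
To treat both at once, set $m=N/d$, $\gamma=1/\alpha-1/2$, $\ell=\log(Nd)$, and
\[
h=1\ \text{ under (S)},\qquad h=m/r\ \text{ under (M)}.
\]
The two rates of the paper are
\begin{equation}\label{eq:rates}
\rstat=\sigma\sqrt{\frac rm}\;h^{\gamma}\qquad\text{and}\qquad
\rcomp=\sigma\sqrt{\frac rm}\,\Bigl(h+\frac{\mu^2r^2}{m}\Bigr)^{\gamma}.
\end{equation}
Our estimators take $r,\mu,\sigma,\alpha$ and the choice between (S) and (M) as inputs.

\subsection{A Multiscale Robust $\ell_2$ Loss}

Suppose we hold an estimate $\bTheta\in\cM_+$ and a number $F>0$ with $\fnorm{\bDelta}\le F$, where $\bDelta=\bTheta^*-\bTheta$. We describe one step that improves the estimate. From a fresh batch of $n$ observations, form
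\begin{equation}\label{eq:G}
\bG(\tau)=\frac1p\sum_{i=1}^n\psi_\tau\bigl(Y_i-\inn{\bX_i,\bTheta}\bigr)\bX_i,\qquad p=\frac n{d^2}.
\end{equation}
This is a robust estimate of $\bDelta$. The loss $\frac12\fnorm{\bD}^2-\inn{\bG(\tau),\bD}$ is the robust quadratic loss of \cite{FWZ16}, applied to residuals, with the known design covariance as in \cite{KLT11}. A single $\tau$ has to exceed the entries that carry the error. It then admits too much noise in the many directions whose entries are small.

We therefore split $\bD$ by the size of its entries. Let $\bP$ and $\bQ$ be the column and row projectors of $\bTheta$. Put
\[
J=\lceil\log_2(2\sqrt d)\rceil,\qquad s_{\min}=\theta F/\sqrt r,\qquad s_{\max}=2^Js_{\min},
\]
and call $s_{\min},2s_{\min},\dots,s_{\max}$ the \emph{scales}. For each scale $s$ define
\begin{align*}
\cN_s&=\bigl\{\bD=\bA\bB^T:\ \fnorm{\bD}\le F,\ \ \rownorm{\bA}^2\vee\rownorm{\bB}^2\le s,\ \ \fnorm{\bA}^2\vee\fnorm{\bB}^2\le8\theta F^2/s\bigr\},\\
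\cC_s&=\bigl\{\bD=\bP\bD:\ \fnorm{\bD}\le F,\ \ \max\nolimits_k\ltwo{\bD\be_k}\le s/\sqrt\theta,\ \ \textstyle\sum_k\ltwo{\bD\be_k}\le2\sqrt\theta F^2/s\bigr\}.
\end{align*}
Here $\bA$ and $\bB$ may have any number of columns. Define $\cR_s$ like $\cC_s$, with $\bD=\bD\bQ$ and with rows in place of columns. At the lowest scale $s=s_{\min}$ we instead set $\cC_s=\cR_s=\cN_s$.

List these $M=3(J+1)$ sets as $\cK_1,\dots,\cK_M$, and let $s_a$ be the scale of $\cK_a$. Every $\bD\in\cK_a$ satisfies
\begin{equation}\label{eq:size}
\supnorm{\bD}\le s_a\qquad\text{and}\qquad\fnorm{\bD}\le F .
\end{equation}
The sets are convex and compact. Indeed, the factorization in $\cN_s$ exists exactly when $\bD$ is the off-diagonal block of a positive semidefinite $2d\times2d$ matrix with diagonal entries at most $s$ and with two diagonal blocks of trace at most $8\theta F^2/s$. A joint constraint on diagonal and trace was used in online matrix prediction by \cite{HKS12}.

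Given matrices $\bG_1,\dots,\bG_M$, which will be $\bG_a=\bG(\tau_a)$, we solve
\begin{equation}\label{eq:loss}
(\widehat\bD_1,\dots,\widehat\bD_M)\in\argmin_{\bD_a\in\cK_a}\ \frac12\Bigl\lVert\sum_{a=1}^M\bD_a\Bigr\rVert_F^2-\sum_{a=1}^M\inn{\bG_a,\bD_a}.
\end{equation}

It remains to return to $\cM_+$. For a matrix $\widetilde\bTheta$, solve the Fantope relaxation \citep{VCLR13} with an added diagonal constraint,
\begin{equation}\label{eq:fantope}
\min\bigl\{\tr\bigl((\bI-\bS)\widetilde\bTheta\widetilde\bTheta^T\bigr):\ \mathbf 0\preceq\bS\preceq\bI,\ \ \tr\bS\le r,\ \ \max\nolimits_jS_{jj}\le\mu r/d\bigr\}.
\end{equation}
Let $\bPi_1$ project onto the eigenvectors of the solution whose eigenvalues are at least $1/2$. Define $\bPi_2$ in the same way from $\widetilde\bTheta^T$, and set $\Proj(\widetilde\bTheta)=\bPi_1\widetilde\bTheta\bPi_2$. The updated estimate is
\begin{equation}\label{eq:update}
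\bTheta^{\mathrm{new}}=\Proj\Bigl(\bTheta+\sum_{a=1}^M\widehat\bD_a\Bigr).
\end{equation}
Both \eqref{eq:loss} and \eqref{eq:fantope} are semidefinite programs of size polynomial in $d$. As is customary, we regard them as solved exactly in polynomial time.

\section{Main results}

We begin with the structural fact behind both upper bounds. Write $\cK(\bTheta,F)=\cK_1+\dots+\cK_M$, and note that $\cK(\bTheta,tF)=t\,\cK(\bTheta,F)$ for $t>0$.

\begin{lem}\label{lem:decomp}
If $\bTheta\in\cM_+$, $\bTheta'\in\cM$ and $\fnorm{\bTheta'-\bTheta}\le F$, then $\bTheta'-\bTheta\in\cK(\bTheta,F)$.
\end{lem}

This leads to a deterministic bound for one step.

\begin{thm}\label{thm:det}
Let $\bTheta^*\in\cM$.
\begin{itemize}
\item[(a)] For every $\widetilde\bTheta$ we have $\Proj(\widetilde\bTheta)\in\cM_+$ and $\fnorm{\Proj(\widetilde\bTheta)-\bTheta^*}\le3\fnorm{\widetilde\bTheta-\bTheta^*}$.
\item[(b)] Let $\bTheta\in\cM_+$, $\bDelta=\bTheta^*-\bTheta$ and $\fnorm{\bDelta}\le F$. For any matrices $\bG_1,\dots,\bG_M$, the update \eqref{eq:update} satisfies
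\[
\fnorm{\bTheta^{\mathrm{new}}-\bTheta^*}^2\le36\sum_{a=1}^M\ \sup_{\bD\in\cK_a}|\inn{\bG_a-\bDelta,\bD}| .
\]
\end{itemize}
\end{thm}

Each $\bG_a$ thus has to be accurate only on its own set. Moreover, only the Frobenius error is carried from one step to the next. No perturbation bound for singular vectors is needed, which is why the singular values of $\bTheta^*$ play no role.

\subsection{Polynomial-Time Estimation}

The next lemma bounds one term of the sum in Theorem \ref{thm:det}.

\begin{lem}\label{lem:grad}
Fix $\bTheta\in\cM_+$ with $\fnorm{\bTheta^*-\bTheta}\le F$, an index $a$, and a level $\tau>0$. Put $\eta=(\sigma/\tau)^\alpha$. Under (M), with probability at least $1-(Nd)^{-B-3}$,
\[
\sup_{\bD\in\cK_a}|\inn{\bG(\tau)-\bDelta,\bD}|\le CF^2\Biggl\{\frac{s_a}{\tau}+\eta+\frac{d\tau\eta}{F}+\sqrt{\frac{\theta\ell}{p}}+\frac{\theta\tau}{s_a}\Bigl(\sqrt{\frac{\eta d\ell}{p}}+\frac\ell p\Bigr)\Biggr\}.
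\]
Under (S) the same bound holds without the term $d\tau\eta/F$.
\end{lem}

We also need a starting point whose error does not depend on the size of $\bTheta^*$. A very crude one is enough, and the argument of \cite{CP10} provides it.

\begin{lem}\label{lem:init}
Let $\bTheta^*\in\cM$, $b=\sigma(Nd)^{(B+2)/\alpha}$ and $C\mu rd\,\ell^3\le n\le N$, with $C$ large enough. Let $\widetilde\bTheta$ minimize $\nnorm{\bTheta}$ subject to $|Y_i-\inn{\bX_i,\bTheta}|\le b$ for $i\le n$, with $\widetilde\bTheta=\mathbf 0$ if this is infeasible. Then $\fnorm{\widetilde\bTheta-\bTheta^*}\le20d^2b$ with probability at least $1-\frac12(Nd)^{-B}$.
\end{lem}

We can now define the estimator. For a large constant $C_1$, set
\begin{equation}\label{eq:tuning}
L=C_1\ell,\qquad H=h+L+\frac{L^6\mu^2r^2}{m},\qquad \tau_*=\sigma H^{1/\alpha},\qquad F_*=L^3d\,\sigma H^{\gamma}\sqrt{\frac rm}.
\end{equation}
Let $F_t=2^{-t}\cdot60d^2b$, and let $T$ be the first $t\ge0$ with $F_t<F_*$. Split the sample into $T+1$ batches of size $n=\lfloor N/(T+1)\rfloor$. From the first batch compute $\bTheta_0=\Proj(\widetilde\bTheta)$, with $\widetilde\bTheta$ as in Lemma \ref{lem:init}. For $t=0,\dots,T-1$, obtain $\bTheta_{t+1}$ by applying \eqref{eq:update} to a new batch, with
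\[
\bTheta=\bTheta_t,\qquad F=F_t,\qquad \bG_a=\bG(\tau_a),\qquad \tau_a=(Ls_a)\vee\tau_* .
\]
The output is $\widehat\bTheta=\bTheta_T$. It is computed by solving $O(\ell)$ semidefinite programs.

\begin{thm}\label{thm:poly}
Assume (S) or (M), and let $\bTheta^*\in\cM$. There is a constant $C$ such that if $N\ge C\mu rd\log^4d$, then with probability at least $1-(Nd)^{-B}$,
\[
\frac1d\fnorm{\widehat\bTheta-\bTheta^*}\le C\ell^{6/\alpha}\rcomp .
\]
\end{thm}

\begin{rem}
For $\alpha=2$ the bound is $C\ell^3\sigma\sqrt{rd/N}$, and the noise may be asymmetric and heteroscedastic. Unlike Theorem 4 of \cite{FWZ16}, it has no term involving $\supnorm{\bTheta^*}$; in exchange we assume incoherence and exact low rank. Compared with \cite{WF22}, the sample size falls from $\kappa^6\mu^2r^4d$ to $\mu rd$, up to logarithms, and no signal-to-noise condition is needed. Our error bound carries more logarithmic factors than theirs.
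\end{rem}

\begin{rem}
The term $\mu^2r^2/m$ has a simple heuristic explanation. Suppose the error consists of $r$ disjoint constant blocks of side $d/(\mu r)$ and height $u$. Its singular values are $ud/(\mu r)$. Truncating below $u$ flattens the blocks. Truncating at $u$ leaves noise of operator norm about $ud\sqrt{\eta/m}$, where $\eta=(\sigma/u)^\alpha$. The blocks are therefore visible in the spectrum only when $1/\eta$ exceeds $\mu^2r^2/m$.
\end{rem}

\subsection{Minimax Rate}

With unlimited computation, such blocks can be found by exhaustive search. The next lemma extends this to every possible error. It says, roughly, that a set of $\nu$ large entries which carries the error can be described with about $\theta\nu$ bits. This is less than the number of observations that fall in the set.

\begin{lem}\label{lem:entropy}
For $\bTheta\in\cM_+$ and $F,u>0$, the set $\cK(\bTheta,F)$ can be covered by at most $\exp\bigl(C\theta F^2u^{-2}\log^4d\bigr)$ balls of radius $u$ in the norm $\supnorm{\cdot}$.
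\end{lem}

The estimator is built from pairwise tests, in the tradition of \cite{Bir06} and \cite{LM20}. Set
\[
\tau_1=4\cdot128^{1/\alpha}\sigma,\qquad \tau_2=\tau_1h^{1/\alpha},\qquad w=\tau_1h^{\gamma}.
\]
For distinct $\bTheta,\bTheta'\in\cM$, let $\nu(t)$ be the number of entries of $\bTheta'-\bTheta$ of absolute value at least $t$. Let $s$ be the largest maximizer of $t^2\nu(t)$ over $t>0$. With $\delta_i=\inn{\bX_i,\bTheta'-\bTheta}$ and $y_i=Y_i-\frac12\inn{\bX_i,\bTheta+\bTheta'}$, define
\begin{equation}\label{eq:test}
V(\bTheta,\bTheta')=
\begin{cases}
\sum_{i=1}^N\sgn(\delta_iy_i)\,1\{|\delta_i|\ge s/2\}, & s\ge\tau_1,\\[2pt]
\sum_{i=1}^N\psi_{w^2}\bigl(\psi_{\tau_1}(\delta_i)\,\psi_{\tau_2}(y_i)\bigr), & s<\tau_1 .
\end{cases}
\end{equation}
Let $F_\circ=C_2\ell^{3/2}d\rstat$ for a large constant $C_2$. Let $\check\bTheta$ be any $\bTheta\in\cM$ such that $V(\bTheta,\bTheta')<0$ for all $\bTheta'\in\cM$ with $\fnorm{\bTheta'-\bTheta}\ge F_\circ$, and set $\check\bTheta=\mathbf 0$ if there is none. This condition is semialgebraic, so the choice can be made measurably.

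\begin{thm}\label{thm:minimax}
Assume (S) or (M).
\begin{itemize}
\item[(a)] {\bf Upper bound}. There is a constant $C$ such that if $N\ge C\mu rd\log^5d$ and $\bTheta^*\in\cM$, then with probability at least $1-(Nd)^{-B}$,
\[
\frac1d\fnorm{\check\bTheta-\bTheta^*}\le C\ell^{3/2}\rstat .
\]
\item[(b)] {\bf Lower bound}. Let $\mu\ge3$ and $N\ge rd$. For every estimator $\overline\bTheta$ there are a matrix $\bTheta^*\in\cM$ with $\supnorm{\bTheta^*}\le11d\sigma$ and an admissible noise law such that
\[
P\Bigl(\frac1d\fnorm{\overline\bTheta-\bTheta^*}\ge\frac{\rstat}{16}\Bigr)\ge\frac18 .
\]
\end{itemize}
\end{thm}

\begin{rem}
Under symmetric noise, Cauchy noise for instance, the minimax rate is the Gaussian one for every $\alpha>0$. Under mean-zero noise it is $\sigma(rd/N)^{1-1/\alpha}$. The sample size in part (a) is optimal up to logarithmic factors, because an order of $\mu rd$ entries is needed even without noise \citep{CT10}.
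\end{rem}

\section{Computational Lower Bound}

We now show that the difference between $\rcomp$ and $\rstat$ persists for a broad class of estimators. An estimator has \emph{degree at most $D$} if, for every value of the design $(\bX_1,\dots,\bX_N)$, each of its entries is a sum of functions that depend on at most $D$ of the responses each. This is coordinate degree in the sense of \cite{Kun25}. The functions are arbitrary and may depend on the whole design. The class therefore contains every polynomial of degree $D$ in the responses truncated at any number of levels, and in particular power iterations on truncated data.

We measure performance in mean square. This risk is infinite over the unbounded set $\cM$, since a row can be missed altogether, so we restrict the entries to a polynomial range. With $R=11\sigma d^{1+1/\alpha}$, define
\[
\Risk(\overline\bTheta)=\sup\ \frac1d\bigl(\E\fnorm{\overline\bTheta-\bTheta^*}^2\bigr)^{1/2},
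\]
where the supremum is over $\bTheta^*\in\cM$ with $\supnorm{\bTheta^*}\le R$ and over the admissible noise laws. Take $B=12+2/\alpha$ and truncate the entries of $\check\bTheta$ and $\widehat\bTheta$ at $R$. The failure events then contribute at most $2R(Nd)^{-B/2}\le\sigma/\sqrt N\le\rstat$. Hence for $N\ge C\mu rd\log^5d$,
\begin{equation}\label{eq:risks}
\Risk(\check\bTheta)\le C\ell^{3/2}\rstat\qquad\text{and}\qquad\Risk(\widehat\bTheta)\le C\ell^{6/\alpha}\rcomp .
\end{equation}

The hard instances form a block model. Give each row and each column an independent label, uniform on $\{1,\dots,q\}$. Let $Z_{jk}=1$ if row $j$ and column $k$ have the same label and that label is at most $r$, and let $Z_{jk}=0$ otherwise. For $u>0$ and $0<\eta\le1/2$, take
\begin{equation}\label{eq:block}
\bTheta^*=u\bZ,\qquad \epsilon_i=u\,\Gamma_i,\qquad P(\Gamma_i=t)=\frac{1-\eta}{1+\eta}\,\eta^{|t|}\quad(t\in\mathbb Z),
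\end{equation}
where the $\Gamma_i$ are independent of one another, of the labels and of the design.

\begin{lem}\label{lem:block}
Let $r\vee4\le q\le\sqrt d$ and $8(D+1)^4m/q^2\le\eta\le1/2$. In the model \eqref{eq:block}, every estimator $\overline\bTheta$ of degree at most $D$ satisfies
\[
\E\fnorm{\overline\bTheta-\bTheta^*}^2\ge\frac12\E\fnorm{\bTheta^*}^2=\frac{d^2u^2r}{2q^2},
\]
where the expectation includes the labels.
\end{lem}

\begin{thm}\label{thm:lowdeg}
Assume (S) or (M). Let $\mu\ge3$, $\mu r\le\sqrt d$ and $N\ge rd$, and let $d$ exceed an absolute constant. For every $D\ge1$ and every estimator $\overline\bTheta$ of degree at most $D$,
\[
\Risk(\overline\bTheta)\ge c\,D^{-4/\alpha}\rcomp .
\]
\end{thm}

Three comments are in order. First, Theorem \ref{thm:lowdeg} matches the second bound in \eqref{eq:risks}: a polynomial improvement on $\rcomp$ requires polynomially large degree. By \eqref{eq:rates},
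\[
\frac{\rcomp}{\rstat}=\Bigl(1+\frac{\mu^2r^2d}{N}\Bigr)^{\gamma}\ \text{ under (S)},\qquad
\frac{\rcomp}{\rstat}=\Bigl(1+\frac{\mu^2r^3d^2}{N^2}\Bigr)^{\gamma}\ \text{ under (M)}.
\]
For every $\alpha<2$, the gap thus closes at $N\asymp\mu^2r^2d$ and at $N\asymp\mu r^{3/2}d$ respectively. For $\alpha=2$ there is no gap. The gap is present with bounded $\mu$ as soon as the rank grows polynomially.

Second, in the model \eqref{eq:block} the bits $1\{Y_i\ge u\}$, together with the design, are sufficient. Each is the sampled entry of $\bZ$, flipped with probability $\eta/(1+\eta)$. This is a censored block model, and $m/(q^2\eta)$ is, up to a constant, its Kesten--Stigum ratio. Block models are conjectured to be computationally hard when that ratio is small \citep{DKMZ11}. The optimality of $\rcomp$ among \emph{all} polynomial-time estimators rests on this conjecture for \eqref{eq:block}, which we do not prove. Nor do we claim that $\widehat\bTheta$ itself has low degree.

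Third, the condition $\mu r\le\sqrt d$ says that the whole window $\mu rd\le N\le\mu^2r^2d$ lies below $d^2$ observations. Block models with more than $\sqrt d$ classes admit algorithms that beat the Kesten--Stigum threshold \citep{CMSW25}. Theorems \ref{thm:poly} and \ref{thm:minimax} remain valid for $\mu r>\sqrt d$, but we leave the best polynomial-time rate in that range open.

\appendix
\section{Proofs}

Two tools are used repeatedly. The first is a set of elementary bounds. Conditionally on the sampled position, and with $\eta=(\sigma/\tau)^\alpha$,
\begin{equation}\label{eq:trunc}
P(|\epsilon|\ge\tau)\le\eta,\qquad \E\psi_\tau(\epsilon)^2\le\tau^2\eta,\qquad
|\E\psi_\tau(\epsilon)|\le\begin{cases}0&\text{under (S)},\\ \tau\eta&\text{under (M)}.\end{cases}
\end{equation}
The second is the matrix Bernstein inequality \citep[Theorem 6.1.1]{Tro15}. Let $\bxi_i$ be independent $d_1\times d_2$ matrices with $\opnorm{\bxi_i}\le U$, and suppose that $\opnorm{\sum_i\E\bxi_i\bxi_i^T}$ and $\opnorm{\sum_i\E\bxi_i^T\bxi_i}$ are at most $v$. Then, with probability at least $1-(d_1+d_2)e^{-x}$,
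\begin{equation}\label{eq:bern}
\Bigl\lVert\sum_i(\bxi_i-\E\bxi_i)\Bigr\rVert_{op}\le C(\sqrt{vx}+Ux).
\end{equation}

\begin{proof}[\underline{Proof of Lemma \ref{lem:decomp}}]
Let $\bDelta=\bTheta'-\bTheta$. Since $\bP^\perp\bTheta=\mathbf 0$,
\[
\bDelta=\bP\bDelta+\bP^\perp\bDelta\bQ+\bP^\perp\bTheta'\bQ^\perp .
\]
We split the three terms over the sets $\cC_s$, $\cR_s$ and $\cN_s$ respectively. We use that
\begin{equation}\label{eq:ends}
s_{\max}^2\ge4d\theta^2F^2/r\ge8\theta F^2\qquad\text{and}\qquad 8\theta F^2/s_{\min}=8\sqrt rF .
\end{equation}

\emph{First two terms.} Assign column $k$ of $\bP\bDelta$ to the smallest scale $s$ with $\sqrt\theta\ltwo{\bP\bDelta\be_k}\le s$. Such a scale exists by \eqref{eq:ends}. Let $\bD$ keep the columns assigned to $s$ and be zero elsewhere, so that $\fnorm{\bD}\le F$. If $s>s_{\min}$, every nonzero column has norm above $s/(2\sqrt\theta)$. Hence $\sum_k\ltwo{\bD\be_k}\le2\sqrt\theta F^2/s$, and $\bD\in\cC_s$.

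If $s=s_{\min}$, write $\bP=\bU\bU^T$, where $\bU$ has at most $2r$ orthonormal columns. With $t^2=F/\sqrt r$, take $\bA=t\bU$ and $\bB=\bD^T\bU/t$. Then $\bD=\bA\bB^T$ and
\[
\rownorm{\bA}^2\le t^2\theta=s,\quad\rownorm{\bB}^2\le\frac{s^2}{\theta t^2}=s,\quad\fnorm{\bA}^2\le2\sqrt rF,\quad\fnorm{\bB}^2\le\sqrt rF .
\]
So $\bD\in\cN_s=\cC_s$. The rows of $\bP^\perp\bDelta\bQ$ are treated in the same way.

\emph{Third term.} Let $\bTheta'=\sum_i\lambda_i\bu_i\bv_i^T$ be a singular value decomposition with all $\lambda_i>0$. Then
\begin{equation}\label{eq:angles}
\sum_i\lambda_i^2\ltwo{\bP^\perp\bu_i}^2=\fnorm{\bP^\perp\bTheta'}^2=\fnorm{\bP^\perp\bDelta}^2\le F^2,
\end{equation}
and likewise for $\bQ^\perp\bv_i$. Assign $i$ to the smallest scale $s\ge4\theta\lambda_i$, or to $s_{\max}$ if there is none. Fix $s$, and let $I$ be the set of indices assigned to it. Let $\bA$ and $\bB$ have columns $\sqrt{\lambda_i}\,\bP^\perp\bu_i$ and $\sqrt{\lambda_i}\,\bQ^\perp\bv_i$ for $i\in I$. The matrices $\bA\bB^T$ sum over $s$ to the third term, and each has Frobenius norm at most $F$ by \eqref{eq:angles}. We check the constraints on $\bA$; those on $\bB$ are symmetric.

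If $s>s_{\min}$, then $\lambda_i>s/(8\theta)$ for $i\in I$, and \eqref{eq:angles} gives $\fnorm{\bA}^2\le8\theta F^2/s$. If $s=s_{\min}$, then $\fnorm{\bA}^2\le rs/(4\theta)\le8\sqrt rF$. Next, let $\bU_I$ have columns $\bu_i$, $i\in I$. Incoherence of both matrices gives
\[
\ltwo{\bU_I^T\bP^\perp\be_j}\le\ltwo{\bU_I^T\be_j}+\ltwo{\bP\be_j}\le2\sqrt\theta .
\]
For $s<s_{\max}$ it follows that $\rownorm{\bA}^2\le4\theta\max_{i\in I}\lambda_i\le s$. For $s=s_{\max}$ we have $\rownorm{\bA}^2\le\fnorm{\bA}^2\le8\theta F^2/s\le s$ by \eqref{eq:ends}. Thus $\bA\bB^T\in\cN_s$ at every scale.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:det}}]
(a) Let $\delta=\fnorm{\widetilde\bTheta-\bTheta^*}$, and let $\bS$ solve \eqref{eq:fantope}. The column projector of $\bTheta^*$ is feasible and has objective value at most $\delta^2$. By the definition of $\bPi_1$, we have $\bPi_1\preceq2\bS$ and $\bPi_1^\perp\preceq2(\bI-\bS)$. So $\bPi_1$ has rank at most $2r$ and diagonal entries at most $\theta$, and $\fnorm{\bPi_1^\perp\widetilde\bTheta}^2\le2\delta^2$. The same holds for $\bPi_2$. Therefore $\Proj(\widetilde\bTheta)\in\cM_+$, and
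\[
\fnorm{\widetilde\bTheta-\Proj(\widetilde\bTheta)}^2=\fnorm{\bPi_1^\perp\widetilde\bTheta}^2+\fnorm{\bPi_1\widetilde\bTheta\bPi_2^\perp}^2\le4\delta^2 .
\]
The triangle inequality gives the claim.

(b) Up to an additive constant, the objective in \eqref{eq:loss} equals
\[
\frac12\Bigl\lVert\sum_a\bD_a-\bDelta\Bigr\rVert_F^2-\sum_a\inn{\bG_a-\bDelta,\bD_a}.
\]
By Lemma \ref{lem:decomp}, some feasible point has $\sum_a\bD_a=\bDelta$. Comparing it with the minimizer gives
\[
\Bigl\lVert\sum_a\widehat\bD_a-\bDelta\Bigr\rVert_F^2\le4\sum_a\sup_{\bD\in\cK_a}|\inn{\bG_a-\bDelta,\bD}| .
\]
Now apply part (a).
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:grad}}]
Write $s=s_a$, $\bG=\bG(\tau)$ and $\bW=\bG-\E\bG$. Let $\epsilon_{jk}$ have the noise law at position $(j,k)$.

\emph{Bias.} We have $\E G_{jk}=\E\psi_\tau(\Delta_{jk}+\epsilon_{jk})$. The quantity $\psi_\tau(x+\epsilon)-\psi_\tau(\epsilon)-x$ is at most $|x|$ in absolute value, and it vanishes when $|x|\vee|\epsilon|\le\tau/2$. Hence
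\[
|\E G_{jk}-\Delta_{jk}|\le\frac{2\Delta_{jk}^2}{\tau}+4\eta|\Delta_{jk}|+|\E\psi_\tau(\epsilon_{jk})| .
\]
By \eqref{eq:size} and \eqref{eq:trunc}, every $\bD\in\cK_a$ satisfies
\[
|\inn{\E\bG-\bDelta,\bD}|\le2sF^2/\tau+4\eta F^2+d\tau\eta F,
\]
and the last term is absent under (S).

For the fluctuation, note that
\begin{equation}\label{eq:second}
\E\psi_\tau(\Delta_{jk}+\epsilon_{jk})^2\le2\Delta_{jk}^2+2\tau^2\eta .
\end{equation}
Put $\Xi=\tau(\sqrt{\eta d\ell/p}+\ell/p)$. It remains to show that, with the stated probability,
\begin{equation}\label{eq:fluct}
\sup_{\bD\in\cK_a}|\inn{\bW,\bD}|\le CF^2\bigl(\sqrt{\theta\ell/p}+\theta\Xi/s\bigr).
\end{equation}

\emph{Sets of type $\cN_s$.} Let $\beta=8\theta F^2/s$. We downweight the rows and columns in which $\bDelta$ is large, using
\[
\pi_j=1+\frac{\beta\ltwo{\bDelta^T\be_j}^2}{sF^2},\qquad \pi'_k=1+\frac{\beta\ltwo{\bDelta\be_k}^2}{sF^2},\qquad \widetilde W_{jk}=\frac{W_{jk}}{\sqrt{\pi_j\pi'_k}} .
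\]
Let $\bA\bB^T\in\cN_s$, and let $\ba_j$ and $\bb_k$ be the rows of $\bA$ and $\bB$. The constraints of $\cN_s$ give $\sum_j\pi_j\ltwo{\ba_j}^2\le2\beta$ and $\sum_k\pi'_k\ltwo{\bb_k}^2\le2\beta$. Hence $|\inn{\bW,\bA\bB^T}|\le2\beta\opnorm{\widetilde\bW}$.

The matrix $\widetilde\bW$ is a centered sum of $n$ independent matrices $\bxi_i$, each with a single nonzero entry of size at most $\tau/p$. The matrix $\sum_i\E\bxi_i\bxi_i^T$ is diagonal, and by \eqref{eq:second} its $j$th entry is at most
\[
\frac2p\Bigl(\frac{\ltwo{\bDelta^T\be_j}^2}{\pi_j}+d\tau^2\eta\Bigr)\le\frac2p\Bigl(\frac{sF^2}{\beta}+d\tau^2\eta\Bigr).
\]
The same bound holds for $\sum_i\E\bxi_i^T\bxi_i$. By \eqref{eq:bern} with $x=(B+6)\ell$,
\[
\opnorm{\widetilde\bW}\le C\Bigl(F\sqrt{\frac{s\ell}{\beta p}}+\Xi\Bigr).
\]
Multiplying by $2\beta$ and using $s\beta=8\theta F^2$ gives \eqref{eq:fluct}.

\emph{Sets of type $\cC_s$ or $\cR_s$ with $s>s_{\min}$.} By symmetry it suffices to treat $\cC_s$. For each $k$, the vector $\bP\bW\be_k$ is a centered sum of independent vectors of norm at most $\sqrt\theta\tau/p$. By \eqref{eq:second}, their second moments add up to at most $(2\theta/p)(\ltwo{\bDelta\be_k}^2+d\tau^2\eta)$. By \eqref{eq:bern} with $x=(B+6)\ell$ and a union bound,
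\[
\ltwo{\bP\bW\be_k}\le C\bigl(\sqrt{\theta\ell/p}\,\ltwo{\bDelta\be_k}+\sqrt\theta\,\Xi\bigr)\qquad\text{for all }k .
\]
Now $|\inn{\bW,\bD}|\le\sum_k\ltwo{\bD\be_k}\ltwo{\bP\bW\be_k}$. Apply the Cauchy--Schwarz inequality to the first term and the bound $\sum_k\ltwo{\bD\be_k}\le2\sqrt\theta F^2/s$ to the second. This gives \eqref{eq:fluct}.
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:init}}]
By \eqref{eq:trunc}, $\max_{i\le n}|\epsilon_i|\le b$ except with probability $N(Nd)^{-B-2}$. On this event $\bTheta^*$ is feasible. So $\bH=\widetilde\bTheta-\bTheta^*$ is at most $2b$ in absolute value at every observed position, and $\nnorm{\bTheta^*+\bH}\le\nnorm{\bTheta^*}$. This settles the case $\bTheta^*=\mathbf 0$.

Otherwise let $\bU$ and $\bV$ hold the singular vectors of $\bTheta^*$, and let $\cT=\{\bU\bA^T+\bB\bV^T\}$ be the tangent space. For a set $\Omega$ of positions, let $\cP_\Omega$ keep the entries in $\Omega$. We use the following result of \citet[Proposition 2 and the proof of Theorem 1]{Che15}. There is an absolute constant $C_0\ge1$ with this property. If $p_0=C_0\mu r\log^2(2d)/d\le1/2$ and $\Omega$ contains each position independently with probability $p_0$, then with probability at least $3/4$:
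\begin{itemize}
\item[(i)] $\fnorm{\cP_\Omega\bD}^2\ge\frac12p_0\fnorm{\bD}^2$ for all $\bD\in\cT$;
\item[(ii)] some $\bS$ supported on $\Omega$ has $\fnorm{\cP_\cT\bS-\bU\bV^T}\le1/(4d)$ and $\opnorm{\cP_{\cT^\perp}\bS}\le1/2$.
\end{itemize}

If $p_0>1/2$, our assumption gives $n\ge(B+4)d^2\ell$. Then every position is observed except with probability $(Nd)^{-B-2}$, and $\fnorm{\bH}\le2db$.

If $p_0\le1/2$, the batch contains at least $2(B+2)\ell$ disjoint groups of $\lceil8p_0d^2\rceil$ observations. A Poisson number of uniform positions, with mean $-d^2\log(1-p_0)\le2p_0d^2$, forms a set distributed exactly as $\Omega$. That number is at most the size of a group with probability at least $3/4$. So each group contains a set satisfying (i) and (ii) with probability at least $1/2$. Some group contains one except with probability $(Nd)^{-B-2}$.

Fix such a set $\Omega$, and put $\bH'=\bH-\cP_\Omega\bH$ and $x=\nnorm{\cP_{\cT^\perp}\bH'}$. Since $\cP_\Omega\bH'=\mathbf 0$ and $p_0\ge1/d$, property (i) gives $\fnorm{\cP_\cT\bH'}\le\sqrt{2d}\,x$. Also $\nnorm{\cP_\Omega\bH}\le2d^{3/2}b$ and $\inn{\bS,\bH'}=0$. The subgradient inequality and (ii) now give
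\[
2d^{3/2}b\ge\nnorm{\bTheta^*+\bH'}-\nnorm{\bTheta^*}\ge\inn{\bU\bV^T-\bS,\bH'}+x\ge\frac x2-\frac{\sqrt{2d}\,x}{4d}\ge\frac x4 .
\]
Therefore $\fnorm{\bH}\le2db+(1+\sqrt{2d})\,8d^{3/2}b\le20d^2b$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:poly}}]
Since $F_*\ge d\sigma/\sqrt m$, we have $T+1\le C\ell$ with $C$ independent of $C_1$. Thus $p\ge m/(C\ell d)$. We choose $C_1$ first and then the constant in the sample size. The function $N/\log^4(Nd)$ is increasing for large $N$, and $\mu r\le d$, so we may assume that
\begin{equation}\label{eq:facts}
\ell/p\le L^2d/m\qquad\text{and}\qquad m\ge\mu rL^4 .
\end{equation}
These imply $H\le3m$, and they imply the hypothesis of Lemma \ref{lem:init} for $C_1$ large. That lemma and Theorem \ref{thm:det}(a) give $\fnorm{\bTheta_0-\bTheta^*}\le F_0$.

Suppose that $\fnorm{\bTheta_t-\bTheta^*}\le F=F_t$ for some $t<T$, so that $F\ge F_*$. Condition on the earlier batches and apply Lemma \ref{lem:grad} with $\tau=\tau_a$. We show that each term in the braces is at most $4/L$.

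We have $s_a/\tau\le1/L$ and $\eta\le1/H\le1/L$. By \eqref{eq:facts}, $\sqrt{\theta\ell/p}\le\sqrt2/L$. Under (M), the product $\tau\eta$ decreases in $\tau$ and $H\ge m/r$, so
\[
\frac{d\tau\eta}{F}\le\frac{d\tau_*}{HF_*}=\frac{1}{L^3}\sqrt{\frac{m}{rH}}\le\frac1{L^3}.
\]
By \eqref{eq:facts}, the last term is at most
\[
\frac{\theta\tau d}{s_a}\Bigl(\frac{L}{\sqrt{Hm}}+\frac{L^2}{m}\Bigr).
\]
If $\tau=Ls_a$, this equals $2\mu r(L^2/\sqrt{Hm}+L^3/m)$. It is at most $4/L$, because $Hm\ge L^6\mu^2r^2$ and $m\ge\mu rL^4$. If $\tau=\tau_*$, we use $\theta/s_a\le\sqrt r/F_*$ to bound it by
\[
\frac{\sqrt r\,\tau_*d}{F_*\sqrt{Hm}}\Bigl(L+L^2\sqrt{\frac Hm}\Bigr)\le\frac{L+\sqrt3L^2}{L^3}\le\frac3L .
\]

Theorem \ref{thm:det}(b) now gives $\fnorm{\bTheta_{t+1}-\bTheta^*}^2\le CMF^2/L$. Since $M\le C\ell$, this is at most $F^2/4=F_{t+1}^2$ for $C_1$ large. By induction, $\fnorm{\bTheta_T-\bTheta^*}\le F_T<F_*$. The total failure probability is at most $\frac12(Nd)^{-B}+MT(Nd)^{-B-3}\le(Nd)^{-B}$. Finally, $H\le2L^6(h+\mu^2r^2/m)$ and $3+6\gamma=6/\alpha$, so $F_*/d\le C\ell^{6/\alpha}\rcomp$.
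\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:entropy}}]
We show that each $\cK_a$ has a cover of radius $u$ whose logarithmic size is at most $C\theta F^2u^{-2}\log d$. Applying this with radius $u/M$ and adding the $M\le C\log d$ covers proves the lemma.

\emph{Sets of type $\cC_s$ or $\cR_s$ with $s>s_{\min}$.} The dual Sudakov inequality \citep[Section 3.3]{LT91} states that a Euclidean ball of radius $F$ has a cover of radius $u$, in any seminorm $\lVert\cdot\rVert$, of logarithmic size at most $CF^2u^{-2}(\E\lVert\bg\rVert)^2$, where $\bg$ is standard Gaussian. Apply it to the seminorm $\bD\mapsto\supnorm{\bP\bD}$. The entries of $\bP\bg$ have variance at most $\theta$, so $\E\supnorm{\bP\bg}\le C\sqrt{\theta\log d}$. This treats $\cC_s$, and $\cR_s$ is symmetric.

\emph{Sets of type $\cN_s$.} We encode the factors by the sign sketch of \cite{Cha02}, giving each row a number of bits proportional to its squared norm. See \cite{AK17} for sketches of inner products between vectors of equal norm.

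Let $\bD=\bA\bB^T\in\cN_s$, with rows $\ba_j$ and $\bb_k$, and let $\beta=8\theta F^2/s$. Call $\ba_j$ \emph{active} if $\sqrt s\,\ltwo{\ba_j}>u$, and likewise $\bb_k$. If either is inactive, then $|D_{jk}|\le u$, and we approximate $D_{jk}$ by zero. If $s\beta\le u^2$, no row is active and a single ball suffices. So assume $s\beta>u^2$.

For active rows put
\[
n_j=\lceil C_3s\ltwo{\ba_j}^2u^{-2}\log d\rceil,\qquad n'_k=\lceil C_3s\ltwo{\bb_k}^2u^{-2}\log d\rceil .
\]
Then $n_j\wedge n'_k\ge C_3\ltwo{\ba_j}^2\ltwo{\bb_k}^2u^{-2}\log d$. Let $\bg_1,\bg_2,\dots$ be independent standard Gaussian vectors. Let $f_{jk}$ be the fraction of indices $t\le n_j\wedge n'_k$ for which $\ba_j^T\bg_t$ and $\bb_k^T\bg_t$ have different signs. Its mean is $\varphi_{jk}/\pi$, where $\varphi_{jk}$ is the angle between the two rows. By Hoeffding's inequality and a union bound, for $C_3$ large there is a realization with
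\[
|\pi f_{jk}-\varphi_{jk}|\le\frac{u}{2\ltwo{\ba_j}\ltwo{\bb_k}}\qquad\text{for all active pairs}.
\]

For each active $\ba_j$, record its index, its first $n_j$ signs, and its norm rounded down to a multiple of $u/(4\sqrt s)$. Do the same for each active $\bb_k$. The product of the two rounded norms and $\cos(\pi f_{jk})$ is within $u/2+u/2$ of $D_{jk}$, and it is determined by the record alone. The index takes $O(\log d)=O(n_j)$ bits, and the rounded norm is given by an integer of size $O(n_j)$. The record of $\ba_j$ therefore takes $O(n_j)$ bits, delimiters included. The total length is at most $Cs\beta u^{-2}\log d$, and $s\beta=8\theta F^2$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:minimax}}]
(a) The statistic \eqref{eq:test} satisfies $V(\bTheta,\bTheta')=-V(\bTheta',\bTheta)$. It is enough to show that, with the stated probability,
\begin{equation}\label{eq:goal}
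V(\bTheta^*,\bTheta')<0\quad\text{for all }\bTheta'\in\cM\text{ with }\fnorm{\bTheta'-\bTheta^*}\ge F_\circ .
\end{equation}
For then $\bTheta^*$ meets the condition that defines $\check\bTheta$, and no matrix at distance $F_\circ$ or more from it does.

In this proof $p=N/d^2$, $\bDelta=\bTheta'-\bTheta^*$ and $F=\fnorm{\bDelta}$, so that $y_i=\epsilon_i-\delta_i/2$. We may assume $p\ge C_4\theta\ell^5$, with $C_4$ as large as we wish. Let $\nu=\nu(s)$ and $\Lambda=1+2\log d$. By the choice of $s$, the $t$th largest squared entry of $\bDelta$ is at most $s^2\nu/t$. Hence
\begin{equation}\label{eq:weak}
F^2\le\Lambda s^2\nu\qquad\text{and}\qquad\nu(s/4)\le16\nu .
\end{equation}

\emph{Case 1: $s\ge\tau_1$.} Let $\bP$ be the column projector of $\bTheta^*$, and let $\bQ'$ be the row projector of $\bTheta'$. Then $\bDelta=\bP\bDelta+\bP^\perp\bDelta\bQ'$, so $s\le\supnorm{\bDelta}\le2\sqrt\theta F$. With \eqref{eq:weak} this gives $\nu\ge1/(4\theta\Lambda)$.

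Fix an integer $\nu$ between $1/(4\theta\Lambda)$ and $d^2$. By \eqref{eq:weak} and Lemma \ref{lem:decomp}, the matrix $\bDelta/s$ lies in the deterministic set $\cK(\bTheta^*,\sqrt{\Lambda\nu})$. By Lemma \ref{lem:entropy}, this set has a cover of radius $1/8$ with at most $\exp(C\theta\nu\log^5d)\le\exp(p\nu/48)$ centers. For a center $\overline\bDelta$, define
\[
S_{\rm in}=\{(j,k):|\overline\Delta_{jk}|\ge3/4\},\qquad S_{\rm out}=\{(j,k):|\overline\Delta_{jk}|\ge3/8\}.
\]
If $\overline\bDelta$ is within $1/8$ of $\bDelta/s$, then
\[
S_{\rm in}\subseteq\{(j,k):|\Delta_{jk}|\ge s/2\}\subseteq S_{\rm out},\qquad |S_{\rm in}|\ge\nu,\qquad|S_{\rm out}|\le16\nu .
\]
Discard the centers that violate the last two inequalities.

Let $N_{\rm in}$ count the observations in $S_{\rm in}$, and let $N_{\rm out}$ count those in $S_{\rm out}$ with $|\epsilon_i|\ge\tau_1/4$. A summand of $V$ with $|\delta_i|\ge s/2$ equals $-1$ unless $|\epsilon_i|\ge\tau_1/4$. Therefore $V\le-N_{\rm in}+2N_{\rm out}$. Both counts are binomial, with $\E N_{\rm in}\ge p\nu$ and, by \eqref{eq:trunc}, $\E N_{\rm out}\le16p\nu/128$. By the Chernoff bound, $N_{\rm in}>p\nu/2$ and $N_{\rm out}<p\nu/4$, except with probability $2e^{-p\nu/24}$. A union bound over the centers and over $\nu$ shows that $V<0$ throughout Case 1, except with probability
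\[
2d^2\exp\Bigl(-\frac{p}{192\,\theta\Lambda}\Bigr)\le\frac12(Nd)^{-B}.
\]

\emph{Case 2: $s<\tau_1$.} By \eqref{eq:weak},
\begin{equation}\label{eq:small}
\sum_{j,k}\psi_{\tau_1}(\Delta_{jk})^2\ge s^2\nu\ge F^2/\Lambda\qquad\text{and}\qquad F\le\tau_1d\sqrt\Lambda .
\end{equation}
First fix $\bDelta$. Consider one summand of $V$, conditionally on its position. Drop the index $i$ and put $\phi=\psi_{\tau_1}(\delta)$. The summand is
\[
\phi\,\psi_{\tau'}(\epsilon-\delta/2),\qquad\text{where }\tau'=\tau_2\wedge(w^2/|\phi|)\ge\tau_1 .
\]
The variable $\phi\{\psi_{\tau'}(\epsilon-\delta/2)-\psi_{\tau'}(\epsilon)\}$ is never positive. It is at most $-\phi^2/2$ when $|\epsilon|\le\tau_1/2$, an event of probability at least $1/2$. So its mean is at most $-\phi^2/4$.

Put $\rho_0=w\sqrt{r/m}$, which is a constant multiple of $\rstat$. Under (S), $\E\psi_{\tau'}(\epsilon)=0$. Under (M), we have $\rho_0=w^2/\tau_2=\tau_2/h$, so $\tau'=\tau_2/z$ with $z=1\vee(|\phi|/\rho_0)$. By \eqref{eq:trunc},
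\[
|\E\psi_{\tau'}(\epsilon)|\le\sigma^\alpha\tau_2^{1-\alpha}z^{\alpha-1}\le\frac{\rho_0z}{128}\le\frac{\rho_0+|\phi|}{128}.
\]
In both cases the summand has conditional mean at most $-\phi^2/8+\rho_0|\phi|$. It is bounded by $w^2$. Its conditional second moment is at most $2\phi^2\E\psi_{\tau_2}(\epsilon)^2+\phi^2\delta^2/2\le3w^2\delta^2$. By \eqref{eq:small} and the scalar case of \eqref{eq:bern}, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:fixed}
V\le-\frac{pF^2}{8\Lambda}+pd\rho_0F+C\bigl(wF\sqrt{px}+w^2x\bigr).
\end{equation}

We now make this uniform. Each summand is $2\tau_2$-Lipschitz in $\delta$. So $V$ changes by at most $w^2$ between two matrices of Case 2 at Frobenius distance $w^2/(2N\tau_2)$, and this distance is at least $\tau_1/(2N^2)$. The matrices of rank at most $2r$ in the Frobenius unit ball have covers of radius $\varepsilon<1$ with at most $(C/\varepsilon)^{Crd}$ elements \citep[Lemma 3.1]{CP11}. By \eqref{eq:small}, the matrices $\bDelta$ of Case 2 with $F\ge F_\circ$ therefore contain a net of the required radius with at most $\exp(Crd\ell)$ elements.

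Apply \eqref{eq:fixed} on this net, with $x$ a large multiple of $rd\ell$, and note that $w^2rd=pd^2\rho_0^2$. Except with probability $\frac12(Nd)^{-B}$, every element of the net satisfies
\[
\frac{V+w^2}{p}\le-\frac{F^2}{8\Lambda}+C\sqrt\ell\,d\rho_0F+C\ell d^2\rho_0^2 .
\]
The right side is negative for $F\ge F_\circ$ when $C_2$ is large. This proves \eqref{eq:goal}.

\medskip
(b) Let $k=\lfloor d/r\rfloor\ge d/(2r)$. Let the columns of $\bE\in\{0,1\}^{d\times r}$ be the indicators of $r$ disjoint sets of size $k$. With $s=\rstat/2\le\sigma$, define
\[
\bTheta_{\bomega}=s(10d\,\bE+\bomega)\bE^T,\qquad\bomega\in\{0,1\}^{d\times r}.
\]
The row projector has diagonal entries at most $1/k$. The matrix $10d\,\bE+\bomega$ has rows of norm at most $11d$ and smallest singular value at least $9d\sqrt k$. So the column projector has diagonal entries at most $(11/9)^2/k\le3r/d$. Thus $\bTheta_{\bomega}\in\cM$ and $\supnorm{\bTheta_{\bomega}}\le11d\sigma$. Each bit of $\bomega$ shifts its own $k$ entries by $s$, and the expected number of observations among them is $Nk/d^2\le m/r$.

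Under (S), take $N(0,\sigma^2)$ noise. Changing one bit gives a Kullback--Leibler divergence of at most $(m/r)s^2/(2\sigma^2)\le1/2$. The total variation distance is then at most $1/2$.

Under (M), let $\eta=r/(2m)$ and $u=\sigma(m/r)^{1/\alpha}$, so that $s=u\eta$. At an entry whose bit is $1$, let the noise be $u-s$ with probability $\eta$ and $-s$ otherwise. At all other entries let it be zero. This noise has mean zero, and its $\alpha$th moment is at most $2\eta u^\alpha=\sigma^\alpha$. Changing one bit alters an observation among its $k$ entries only with probability $\eta$. So the total variation distance is at most $(m/r)\eta=1/2$.

Let $\bTheta_{\widehat\bomega}$ be the member of the family closest to $\overline\bTheta$. Under the uniform prior on $\bomega$, each bit of $\widehat\bomega$ is wrong with probability at least $1/4$. Hence, for some $\bomega$, at least $dr/8$ bits are wrong with probability at least $1/8$. On that event,
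\[
\fnorm{\overline\bTheta-\bTheta_{\bomega}}^2\ge\frac14\,s^2k\,\frac{dr}{8}\ge\frac{s^2d^2}{64}.\qedhere
\]
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:block}}]
We adapt the cumulant method of \cite{SW22}, in the dual form of \cite{SW25}. \cite{LG24} applied that method to block models with many classes.

By scaling, take $u=1$. Fix a position, let $x$ be the entry of $\bZ$ there, and let $f$ be the corresponding entry of $\overline\bTheta$. We have $\E x=\E x^2=r/q^2$, and we must show that $\E(f-x)^2\ge r/(2q^2)$. Let $P_0$ and $P_1$ be the probability mass functions of $\Gamma_i$ and $1+\Gamma_i$. Their ratio takes only the values $\eta$ and $1/\eta$. We may assume that $\E f^2<\infty$, and then $f$ is square integrable under every product of $P_0$'s and $P_1$'s.

\emph{Step 1: a bound in terms of cumulants.} Condition on the design, and put $z_i=\inn{\bX_i,\bZ}$. For $z\in\{0,1\}^N$, define $g(z)=\E f(z+\Gamma)$. For each value of $\Gamma$, the map $z\mapsto f(z+\Gamma)$ is a multilinear polynomial of degree at most $D$. Hence so is $g$.

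For $S\subseteq\{1,\dots,N\}$, let $\kappa_S$ be the joint cumulant of $x$ and $(z_i)_{i\in S}$. The moment--cumulant relation reads
\[
\E\Bigl(x\prod_{i\in I}z_i\Bigr)=\sum_{S\subseteq I}\kappa_S\,\E\prod_{i\in I\setminus S}z_i .
\]
By linearity, $\E(xf)=\E(xg(z))=\sum_{|S|\le D}\kappa_S\E\partial_Sg(z)$, where $\partial_S$ is the mixed partial derivative.

Let $\zeta_i=(P_1(Y_i)-P_0(Y_i))/P_{z_i}(Y_i)$. Given the labels, these variables are independent, with mean zero and variance at most $1/\eta$. Also, the conditional mean of $f\prod_{i\in S}\zeta_i$ is $\partial_Sg(z)$. Thus the variable $\xi=\sum_{|S|\le D}\kappa_S\prod_{i\in S}\zeta_i$ satisfies $\E(xf)=\E(\xi f)$, and its terms are orthogonal. It follows that
\begin{equation}\label{eq:cum}
\E(f-x)^2=\E x^2-\E\xi^2+\E(f-\xi)^2\ge\frac r{q^2}-\sum_{|S|\le D}\kappa_S^2\,\eta^{-|S|}.
\end{equation}

\emph{Step 2: the size of a cumulant.} Let $|S|=k$. The fixed position and the $k$ sampled positions are the edges of a bipartite multigraph on the rows and columns that they meet. If this graph is disconnected, then $\kappa_S=0$ by independence of the labels. Suppose it is connected and has $v$ vertices, so that $2\le v\le k+2$.

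The product of the entries of $\bZ$ over a connected graph with $v'$ vertices has mean $(r/q)q^{-(v'-1)}$. Take any partition of the $k+1$ edges, and split each block into connected components. Spanning trees of all these components together connect the $v$ vertices, so the numbers $v'-1$ add up to at least $v-1$. Since $r\le q$, the product of the moments of the blocks is at most $rq^{-v}$.

In the formula for a cumulant, a partition with $t$ blocks has a coefficient of absolute value $(t-1)!$. These coefficients count the ordered partitions in which the block of $x$ comes first, so they add up to at most $(k+1)^k$. Therefore $|\kappa_S|\le(k+1)^krq^{-v}$.

\emph{Step 3: averaging over the design.} There are at most $(2d)^{v-2}$ choices for the vertices other than the two fixed ones. Given the vertices, each sampled edge has at most $v^2/4\le(k+1)^2$ choices. Since $2d/q^2\ge2$, for $k\ge1$ we get
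\[
\E\kappa_S^2\le\frac{(k+1)^{4k}}{d^{2k}}\Bigl(\frac r{q^2}\Bigr)^2\sum_{v=2}^{k+2}\Bigl(\frac{2d}{q^2}\Bigr)^{v-2}\le2\Bigl(\frac r{q^2}\Bigr)^2\Bigl(\frac{2(k+1)^4}{dq^2}\Bigr)^k .
\]
There are at most $N^k/k!$ sets of size $k$, and $\kappa_\emptyset=r/q^2$. By assumption, $2(D+1)^4m/(q^2\eta)\le1/4$. Hence
\[
\E\sum_{|S|\le D}\kappa_S^2\,\eta^{-|S|}\le\Bigl(\frac r{q^2}\Bigr)^2\bigl(1+2(e^{1/4}-1)\bigr)\le2\Bigl(\frac r{q^2}\Bigr)^2\le\frac r{2q^2},
\]
where the last step uses $q\ge r\vee4$. Averaging \eqref{eq:cum} over the design and summing over positions completes the proof.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:lowdeg}}]
Theorem \ref{thm:minimax}(b) gives $\Risk(\overline\bTheta)\ge c\rstat$. It therefore suffices to prove that
\begin{equation}\label{eq:target}
\Risk(\overline\bTheta)\ge cD^{-4/\alpha}\sigma\sqrt{\frac rm}\Bigl(\frac{\mu^2r^2}{m}\Bigr)^\gamma .
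\end{equation}
Let $q=\lfloor\mu r/2\rfloor$, so that $q\ge r$ and $\mu r/4\le q\le\sqrt d/2$. Let $\eta=8(D+1)^4m/q^2$. If $\eta>1/2$, then $(\mu^2r^2/m)^\gamma\le CD^{4/\alpha}$, and \eqref{eq:target} follows from the bound $c\rstat$. So assume $\eta\le1/2$. Then $q\ge16$ and $D\le d^{1/4}$. We may also assume that the risk is finite.

Use the model \eqref{eq:block} with $u=\sigma(8\eta)^{-1/\alpha}$, which is at most $\sigma d^{1/\alpha}\le R$. The noise is symmetric, and
\[
\E|\Gamma_i|^\alpha\le\E\Gamma_i^2=\frac{2\eta}{(1-\eta)^2}\le8\eta .
\]
So it is admissible under both (S) and (M).

Call a labelling \emph{good} if each label $1,\dots,r$ is given to at least $d/(2q)$ rows and at least $d/(2q)$ columns. The projectors of $\bZ$ then have diagonal entries at most $2q/d\le\mu r/d$, so $u\bZ\in\cM$. By the Chernoff bound, a labelling fails to be good with probability at most $2re^{-d/(8q)}\le2de^{-\sqrt d/4}$.

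It remains to show that the other labellings do not carry the average in Lemma \ref{lem:block}. Let $\Phi\ge0$ be the conditional mean of $\fnorm{\overline\bTheta-u\bZ}^2$ given the labels. It is finite everywhere, since the likelihood ratios between labellings are bounded. As in Step 1 above, $\Phi$ is a polynomial of degree at most $2D$ in the entries of $\bZ$. It is thus a sum of functions of at most $4D$ labels each. Its Fourier expansion on $(\mathbb Z/q\mathbb Z)^{2d}$ has at most $(2dq)^{4D}$ terms, and every coefficient has modulus at most $\E\Phi$. Therefore
\[
\E\bigl(\Phi\,1\{\text{not good}\}\bigr)\le(2dq)^{4D}\cdot2de^{-\sqrt d/4}\,\E\Phi\le\tfrac12\E\Phi
\]
once $d$ exceeds an absolute constant, because $D\le d^{1/4}$.

By Lemma \ref{lem:block}, some good labelling has $\Phi\ge d^2u^2r/(4q^2)$. Consequently
\[
\Risk(\overline\bTheta)\ge\frac{u\sqrt r}{2q}=\frac12\bigl(64(D+1)^4\bigr)^{-1/\alpha}\sigma\sqrt{\frac rm}\Bigl(\frac{q^2}{m}\Bigr)^\gamma,
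\]
which gives \eqref{eq:target}.
\end{proof}

\end{document}
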